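\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Congruence theta characteristics of arbitrary modular curves}
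\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that on the modular curves $X_1(N)$, $X(N)$ and certain mixtures of the two, the Hodge bundle $\omega$ is the only theta characteristic whose sections are congruence modular forms. We treat all congruence subgroups $\Gamma$ not containing $-1$. We identify the congruence theta characteristics of $X(\Gamma)$, and find their exact maximum number over all $\Gamma\supset\Gamma(N)$. In particular, Oh's theorem holds for every such $\Gamma$ if and only if there is a primitive root modulo $N$. For torsion-free $\Gamma$, we also show that noncongruence theta characteristics exist in every genus $g\ge2$, though not always in genus one, and we find the maximal order of the number of congruence ones as $g\to\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A compact Riemann surface of genus $g$ has $2^{2g}$ theta characteristics, and usually nothing singles out one of them. A modular curve $X(\Gamma)$ comes with one. By the Kodaira--Spencer isomorphism, the Hodge bundle $\omega$ is a square root of the logarithmic canonical bundle $\Omega^1(D)$. Any other square root $\nu$ is the bundle of weight one modular forms for another group $\Gamma_\nu\le\SL_2(\bZ)$, with $\pm\Gamma_\nu=\pm\Gamma$. Following Oh \cite{Oh}, we call all these square roots \emph{theta characteristics}, and say that $\nu$ is \emph{congruence} if $\Gamma_\nu$ is a congruence subgroup. If it is not, every nonzero section of every odd power of $\nu$ is a noncongruence modular form.

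The main theorem of \cite{Oh} (Theorems 1 and 4.2 there) says that $\omega$ is the only congruence theta characteristic, provided that
\begin{equation}
\Gamma=\Gamma_1(N_1)\cap\Gamma(N_2),\qquad \gcd(N_1,N_2)\text{ odd},\qquad \lcm(N_1,N_2)\ge5.\tag{$*$}
\end{equation}
Oh expects this to extend to more general torsion-free congruence subgroups. The purpose of this paper is to answer the resulting question.
\[\text{How many congruence theta characteristics can a modular curve have?}\]
We assume only that $-1\notin\Gamma$, without which there are no modular forms of odd weight.

\subsubsection*{Congruence theta characteristics and the level}
\hfill

Uniqueness fails in general, even for torsion-free groups whose cusps are all regular. Our main result measures the failure exactly. For $N\ge3$, put
\[t(N)=\tfrac12\,\#\{x\in\bZ/N\bZ: x^2=1\}.\]

\begin{thmA}\label{A}
Let $N\ge3$, and let $\Gamma$ range over the groups $\Gamma(N)\le\Gamma\le\SL_2(\bZ)$ with $-1\notin\Gamma$.
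\begin{enumerate}
\item Among the groups having a regular cusp, the maximum number of congruence theta characteristics is $t(N)^2$.
\item Among all groups, the maximum is $t(N)^2$ if $32\nmid N$, and $2\,t(N)^2$ if $32\mid N$.
\end{enumerate}
In particular, $\omega$ is the only congruence theta characteristic for every $\Gamma$ if and only if $(\bZ/N\bZ)^\times$ is cyclic.
\end{thmA}

This is proved as Theorem \ref{Level} and Corollary \ref{Cyclic}. The maxima are attained by torsion-free groups, and in (1) by groups whose cusps are all regular.

There are two difficulties. The congruence conditions defining $\Gamma$ at different primes need not be independent, and at the prime $2$ one has to control all open subgroups of $\SL_2(\bZ_2)$. We handle the first by following the element which is $1$ at the prime $2$ and $-1$ at the odd primes. For the second, we compute the Haar measure of the set of squares in an open subgroup. This bounds the number of generators, and when the bound is attained it also locates the unipotent elements of the Frattini subgroup. (For general comparisons between the rank and the dimension of a $p$-adic Lie group with $p$ odd, see \cite{Klopsch}.)

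For an individual group, the answer is as follows. Let $\Gamma^u$ be the smallest congruence subgroup containing the unipotent elements of $\pm\Gamma$, and let $G(\Gamma)=\pm\Gamma/\pm\Gamma^u$.

\begin{thmA}\label{B}
The congruence theta characteristics are the twists of $\omega$ by the homomorphisms $G(\Gamma)\to\{\pm1\}$. The group $\Gamma^u$ is conjugate under $\GL_2^+(\bQ)$ to $\Gamma_1(N_1)\cap\Gamma(N_2)$ for a unique pair $N_2\mid N_1$, and $G(\Gamma)$ is trivial if and only if $\Gamma$ itself is conjugate, up to sign, to a group of this form.
\end{thmA}

See Theorem \ref{Structure} and Corollary \ref{Converse}. Thus the numerical conditions in $(*)$ are unnecessary, while the shape of the groups in $(*)$ characterizes the modular curves with no nontrivial unramified congruence cover.

Theorem \ref{B} is close to classical work. Its first assertion is formal, and the character group of $G(\Gamma)$ is the analogue of the Shimura subgroup of $J_0(N)$ \cite{LO}. Its second assertion is a form of a theorem of Larcher \cite{Larcher2}, refining that of Fricke and Wohlfahrt \cite{Wohlfahrt}. Larcher finds, in each congruence subgroup containing $-1$, a subgroup from an explicit family with the same parabolic elements. We give a short proof, in which conjugation by $\GL_2^+(\bQ)$ leaves only two parameters.

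The congruence lifts of a projective congruence subgroup, with no condition at the cusps, were studied by Kiming, Sch\"utt and Verrill \cite{KSV}, and counted by Kiming \cite{Kiming} for $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma(N)$. Oh's proof builds on these papers, and we take from them and from \cite{Oh} the translation of the problem into one about quadratic characters.

\subsubsection*{Congruence theta characteristics and the genus}
\hfill

Once uniqueness fails, one may ask whether noncongruence theta characteristics exist at all, and how rare the congruence ones are.

\begin{thmA}\label{C}
Let $\Gamma$ be a torsion-free congruence subgroup of genus $g$, with $2^\delta$ congruence theta characteristics.
\begin{enumerate}
\item We have $\delta\le g+1$. Hence, if $g\ge2$, at least half of the theta characteristics are noncongruence. There is a group of genus one, with regular cusps, for which all four are congruence.
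\item As $g\to\infty$, we have $\delta\le(1+o(1))\log g/\log\log g$, and the constant $1$ is optimal.
\end{enumerate}
\end{thmA}

This combines Theorem \ref{Genus} and Example \ref{Eight}.

\subsection{Notations}
Throughout, $\Gamma\le\SL_2(\bZ)$ is a congruence subgroup with $-1\notin\Gamma$, and $\ov\Gamma$ is its closure in $\SL_2(\wh\bZ)$, so that $\Gamma=\ov\Gamma\cap\SL_2(\bZ)$. We write $g$ for the genus of $X(\Gamma)$, $n$ for the number of cusps, and $\mu=[\SL_2(\bZ):\pm\Gamma]$. We put
\[T=\sm1101,\qquad \Gamma(N_1,N_2)=\Gamma_1(N_1)\cap\Gamma(N_2).\]
Replacing $N_1$ by $\lcm(N_1,N_2)$, we always assume that $N_2\mid N_1$. The entries of a matrix $\gamma$ are $\gamma_{ij}$, and the matrix units are $e_{ij}$. In $\SL_2$ we have
\begin{equation}\label{trace}
\tr\gamma=2+\gamma_{12}\gamma_{21}-(\gamma_{11}-1)(\gamma_{22}-1).
\end{equation}

An element of $\SL_2$ is \emph{unipotent} if its trace is $2$, and \emph{parabolic} if it or its negative is unipotent. (It is convenient to include $\pm1$.) The stabilizer in $\Gamma$ of a cusp of width $w$ is generated by an $\SL_2(\bZ)$-conjugate of $T^w$ or of $-T^w$. The cusp is \emph{regular} in the first case.

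A \emph{quadratic character} is a homomorphism to $\{\pm1\}$, possibly trivial, and continuous if the group is profinite. For a profinite group $H$, let $d(H)$ be the dimension over $\bF_2$ of its space of quadratic characters. If $H$ is pro-$2$, its Frattini subgroup $\Phi(H)$ is topologically generated by the squares and has index $2^{d(H)}$. For a space $V$ of quadratic characters of $H$ and a closed normal subgroup $A$, we have
\begin{equation}\label{dev}
\dim V\le\dim V|_A+d(H/A).
\end{equation}

\section{Theta characteristics as quadratic characters}

We recall the dictionary of \cite[\S3]{Oh}, in the generality that we need. If $\Gamma$ has torsion, its elliptic points have order $3$, and we regard them as orbifold points of $X(\Gamma)$.

\begin{defn}
The \emph{Hodge bundle} $\omega$ is the line bundle of weight one modular forms on $X(\Gamma)$. In terms of a local parameter $q$, it is generated by $1$ at a regular cusp and by $q^{1/2}$ at an irregular cusp. Let $D$ be the sum of the regular cusps. A \emph{theta characteristic} is a line bundle $\nu$, up to isomorphism, with $\nu^{\otimes2}\cong\Omega^1_{X(\Gamma)}(D)$.
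\end{defn}

The map $f\mapsto f\,d\tau$ shows that $\omega$ is a theta characteristic. Under $(*)$ all cusps are regular, and this is the definition of \cite{Oh}.

The fundamental group of $X(\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the parabolic elements. The $2$-torsion line bundles are the flat bundles $L_\chi$ attached to its quadratic characters. Therefore $\chi\mapsto\nu=\omega\otimes L_\chi$ is a bijection from the quadratic characters of $\Gamma$ that kill all parabolic elements to the theta characteristics. There are $2^{2g}$ of them. A section of $\nu^{\otimes k}$ satisfies $f|_k\gamma=\chi(\gamma)^kf$, so it is a modular form of weight $k$ for
\[\Gamma_\nu=\{\chi(\gamma)\gamma:\gamma\in\Gamma\}.\]
This group does not contain $-1$, and has the same parabolic elements as $\Gamma$.

\begin{prop}\label{Equiv}
For $\nu=\omega\otimes L_\chi$, the following are equivalent.
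\begin{enumerate}
\item $\Gamma_\nu$ is a congruence subgroup.
\item For every odd $k\ge1$, every section of $\nu^{\otimes k}$ is a congruence modular form.
\item For some odd $k\ge1$, some nonzero section of $\nu^{\otimes k}$ is a congruence modular form.
\item $\ker\chi$ is a congruence subgroup.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) because $\deg\nu>0$. If a section as in (3) is invariant under $\Gamma(m)$, then $\chi$ is trivial on $\Gamma\cap\Gamma(m)$, which gives (4). Finally, (4) implies (1) because $\ker\chi\subset\Gamma_\nu$.
\end{proof}

\begin{defn}
Let $V(\Gamma)$ be the space of characters $\chi$ satisfying these conditions, and let $\delta(\Gamma)=\dim_{\bF_2}V(\Gamma)$. Thus there are $2^{\delta(\Gamma)}$ congruence theta characteristics.
\end{defn}

\section{The largest unramified congruence cover}

\begin{thm}\label{Structure}
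There is a smallest congruence subgroup $\Gamma^u$ containing the unipotent elements of $\pm\Gamma$. It is normal in $\pm\Gamma$. Put $G(\Gamma)=\pm\Gamma/\pm\Gamma^u=\Gamma/(\Gamma\cap\pm\Gamma^u)$.
\begin{enumerate}
\item A subgroup of $\Gamma$ containing all parabolic elements of $\Gamma$ is a congruence subgroup if and only if it contains $\Gamma\cap\pm\Gamma^u$. In particular, $V(\Gamma)=\Hom(G(\Gamma),\{\pm1\})$.
\item The group $\Gamma^u$ is $\GL_2^+(\bQ)$-conjugate to $\Gamma(N_1,N_2)$, where $N_2\mid N_1$ are determined by
\[N_1N_2=\gcd\tr(XY),\qquad N_1^2N_2=\gcd\tr(XYZ).\]
Here $1+X,1+Y,1+Z$ range over the unipotent elements of $\pm\Gamma$.
\item Some $\GL_2^+(\bQ)$-conjugate $\Gamma'$ of $\Gamma$ satisfies $\Gamma(N_1)\le\pm\Gamma'\le\SL_2(\bZ)$.
\end{enumerate}
\end{thm}

For a compact open subgroup $K$ of $\SL_2(\bQ_p)$ or of $\SL_2(\wh\bZ)$, let $U(K)$ be the closed subgroup generated by its unipotent elements. The proof of the theorem rests on two lemmas about this group.

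\begin{lem}\label{Approx}
Let $K\le\SL_2(\wh\bZ)$ be open. Every element of $K$ of trace $2$ (respectively $-2$) is a limit of elements of $K\cap\SL_2(\bZ)$ of the same trace. Moreover, $U(K)=\prod_pU(K\cap\SL_2(\bZ_p))$.
\end{lem}
\begin{proof}
A unipotent element of $\SL_2(\bZ_p)$ fixes a primitive vector. Hence an element of trace $\pm2$ has the form $\pm\sigma T^x\sigma^{-1}$ with $\sigma\in\SL_2(\wh\bZ)$ and $x\in\wh\bZ$. Approximate $\sigma$ in $\SL_2(\bZ)$ and $x$ in $\bZ$. The approximations eventually lie in the open group $K$. For the second assertion, if $K$ contains $\sigma T^x\sigma^{-1}$, then it contains $\sigma T^{xy}\sigma^{-1}$ for all $y\in\wh\bZ$, and so it contains each $p$-component of $\sigma T^x\sigma^{-1}$.
\end{proof}

For integers $0\le m/2\le a\le m$, put
\[J(m,a)=\{\gamma\in\SL_2(\bZ_p):\gamma_{21}\equiv0\bmod p^m,\ \ \gamma_{11}\equiv\gamma_{22}\equiv1\bmod p^a\}.\]
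Conjugation by $\diag(p^{m-a},1)$ takes $J(m,a)$ to the $p$-adic closure of $\Gamma(p^a,p^{m-a})$.

\begin{lem}\label{Local}
Let $p$ be any prime.
\begin{enumerate}
\item $J(m,m)$ is topologically generated by $T$ and $\sm10{p^m}1$, and $U(J(m,a))=J(m,a)$.
\item If $K\le\SL_2(\bQ_p)$ is compact and open, then $U(K)$ is $\GL_2(\bQ_p)$-conjugate to some $J(m,a)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $m=0$, this is the generation of $\SL_2(\bZ_p)$ by elementary matrices. Let $m\ge1$ and $\gamma\in J(m,m)$. Multiplying on the left by elements of $1+p^m\bZ_pe_{21}$ and $1+\bZ_pe_{12}$ in turn, we can make $\gamma_{21}=p^m$, then $\gamma_{11}=1$, and then $\gamma_{21}=0$. The result lies in $1+\bZ_pe_{12}$, which proves the first claim.

Since $2a\ge m$, the entry $\gamma_{11}$ gives an isomorphism
\begin{equation}\label{cyc}
J(m,a)/J(m,m)\cong(1+p^a\bZ_p)/(1+p^m\bZ_p)\cong p^a\bZ/p^m\bZ.
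\end{equation}
This cyclic group is generated by the unipotent element $\sm{1+p^a}{1}{-p^{2a}}{1-p^a}$.

(2) If $1+X$ and $1+Y$ are unipotent elements of $K$, then $\tr(XY)=\tr((1+X)(1+Y))-2$ lies in $\bZ_p$, as $K$ is compact. It is not always zero, as $K$ is open. Choose $X,Y$ for which its valuation $m$ is minimal. After conjugation, $X=e_{12}$ and $Y=\tr(XY)e_{21}$, so $U(K)\supset J(m,m)$ by (1).

Let $1+Z\in K$ be any unipotent element, with $Z=\sm xyz{-x}$. Both $\tr(XZ)=z$ and $\tr(YZ)=\tr(XY)y$ lie in $p^m\bZ_p$. Hence $y\in\bZ_p$ and $x^2=-yz\in p^m\bZ_p$. This shows that
\[J(m,m)\subset U(K)\subset J(m,\lceil m/2\rceil).\]
If $m=0$ we are done. Otherwise, \eqref{cyc} shows that every group between these two is some $J(m,a)$.
\end{proof}

The two lemmas show that
\begin{equation}\label{gen}
\text{the unipotent elements of $\Gamma(N_1,N_2)$ generate a dense subgroup of $\ov{\Gamma(N_1,N_2)}$.}
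\end{equation}

\begin{proof}[Proof of Theorem \ref{Structure}]
Let $U=U(\pm\ov\Gamma)$. By Lemma \ref{Approx}, it is the closure of the group generated by the unipotent elements of $\pm\Gamma$, and it is a product of local groups. These are open by Lemma \ref{Local}, and almost all equal $\SL_2(\bZ_p)$. Hence $U$ is open, and $\Gamma^u=U\cap\SL_2(\bZ)$ is the required normal subgroup.

(1) If $\Gamma'\le\Gamma$ is a congruence subgroup containing the parabolic elements, then $\Gamma^u\subset\pm\Gamma'$, so $\Gamma\cap\pm\Gamma^u\subset\Gamma\cap\pm\Gamma'=\Gamma'$. The converse is clear.

(2) By Lemma \ref{Local}, $U=\sigma\,\ov{\Gamma(N_1,N_2)}\,\sigma^{-1}$ for some $N_2\mid N_1$ and some $\sigma\in\GL_2(\mathbb A_f)$. The matrices of $\GL_2(\wh\bZ)$ which are diagonal modulo $N_1$ form an open subgroup $C$, which normalizes $\ov{\Gamma(N_1,N_2)}$ and has $\det C=\wh\bZ^\times$. Strong approximation gives $\GL_2(\mathbb A_f)=\GL_2^+(\bQ)C$, so we may take $\sigma\in\GL_2^+(\bQ)$. Intersecting with $\SL_2(\bQ)$ gives $\Gamma^u=\sigma\Gamma(N_1,N_2)\sigma^{-1}$.

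The nilpotent matrices $X$ with $1+X\in\Gamma(N_1,N_2)$ include $N_2e_{12}$, $N_1e_{21}$ and $N_1\sm11{-1}{-1}$. They therefore span the lattice
\[\Lambda=\bZ N_2e_{12}\oplus\bZ N_1e_{21}\oplus\bZ N_1(e_{11}-e_{22}).\]
Evaluating $\tr(XY)$ and the alternating form $\tr(XYZ)$ on this basis gives the two formulas.

(3) Put $L=N_1/N_2$. The products of two elements of $\Lambda$ span $N_1N_2R$, where $R=\sm{\bZ}{\bZ}{L\bZ}{\bZ}$. The group $\sigma^{-1}\Gamma\sigma$ normalizes $\Lambda$, and hence $R$. The maximal orders containing $R\otimes\bZ_p$ form a path of length $v_p(L)$ in the Bruhat--Tits tree. As $\SL_2(\bQ_p)$ acts on the tree without inversions \cite[II.1]{Serre}, our group fixes the middle vertex of this path, or both middle vertices.

Let $f^2$ be the largest square dividing $L$. It follows that conjugation by $\diag(f,1)$ takes $\sigma^{-1}\Gamma\sigma$ into $\SL_2(\bZ)$. It takes $\Gamma(N_1,N_2)$ to the group defined by
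\[\gamma_{11}\equiv\gamma_{22}\equiv1\bmod N_1,\qquad fN_2\mid\gamma_{12},\qquad (N_1/f)\mid\gamma_{21},\]
which contains $\Gamma(N_1)$.
\end{proof}

\begin{cor}\label{Converse}
Every nontrivial connected finite unramified cover of $X(\Gamma)$ is noncongruence if and only if $\pm\Gamma$ is $\GL_2^+(\bQ)$-conjugate to some $\pm\Gamma(N_1,N_2)$. For these groups, $\omega$ is the only congruence theta characteristic.
\end{cor}
\begin{proof}
By Theorem \ref{Structure}(1), the first condition means that $\pm\Gamma=\pm\Gamma^u$. This implies the second by Theorem \ref{Structure}(2), and follows from it by \eqref{gen}.
\end{proof}

\begin{exam}[Groups between $\Gamma_1(N)$ and $\Gamma_0(N)$]
Let $\Delta\le(\bZ/N\bZ)^\times$, and let $\Gamma=\{\gamma\in\Gamma_0(N):\gamma_{22}\in\Delta\}$. Let $N^*$ be the least positive integer whose square is divisible by $N$. Suppose that the image $\Delta^*$ of $\Delta$ in $(\bZ/N^*\bZ)^\times$ does not contain $-1$.

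A unipotent element of $\Gamma_0(N)$ has $\gamma_{22}\equiv1\bmod N^*$, and every $x\equiv1\bmod N^*$ occurs, by way of $\sm{2-x}{1}{-(x-1)^2}{x}$. Hence all cusps of $\Gamma$ are regular. Since $\Gamma_1(N)\subset\Gamma^u$ by \eqref{gen}, we get $G(\Gamma)\cong\Delta^*$ (compare \cite{LO}). The number of congruence theta characteristics is thus $\#\Delta^*[2]$. For the torsion-free group $\Gamma_1(3)\cap\Gamma_0(5)$, it is two.
\end{exam}

\section{The maximum number of congruence theta characteristics}

\begin{thm}\label{Level}
Let $N\ge3$ have $r$ distinct odd prime factors, and let $s=v_2(N)$. If $\Gamma\supset\Gamma(N)$, then
\[\delta(\Gamma)\le\begin{cases}
2r-2&\text{if $s\le1$,}\\
2r&\text{if $s=2$,}\\
2r+2&\text{if $s=3,4$, or if $s\ge5$ and $\Gamma$ has a regular cusp,}\\
2r+3&\text{if $s\ge5$ and $\Gamma$ has no regular cusp.}
\end{cases}\]
For every $N$, each applicable bound is attained by a torsion-free group. In the first three lines, this group can be chosen with all cusps regular.
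\end{thm}

Since $t(N)$ equals $2^{r-1}$, $2^r$, $2^{r+1}$ for $s\le1$, $s=2$, $s\ge3$ respectively, this gives the maxima in Theorem \ref{A}. The bound is zero only for $(s,r)=(0,1),(1,1),(2,0)$, so we obtain the following.

\begin{cor}\label{Cyclic}
If $N$ is $4$, $p^k$ or $2p^k$ with $p$ an odd prime, then $\omega$ is the only congruence theta characteristic for every $\Gamma\supset\Gamma(N)$. For every other $N\ge3$, this fails for some torsion-free $\Gamma\supset\Gamma(N)$ with regular cusps.
\end{cor}

We begin with the odd primes. For $p$ odd, the only involution of $\SL_2(\bZ_p)$ is $-1$, and the Sylow pro-$2$ subgroups map isomorphically to Sylow $2$-subgroups of $\SL_2(\bF_p)$. These are generalized quaternion groups \cite[II.8.10]{Huppert}. Every nontrivial subgroup of one of them contains $-1$, and is cyclic or generalized quaternion, so it is generated by two elements.

\begin{lem}\label{Quat}
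Let $Q=Q_1\times\dots\times Q_r$ be a product of generalized quaternion $2$-groups, let $\epsilon=(-1,\dots,-1)$, and let $B\le Q$.
\begin{enumerate}
\item $d(B)\le2r$.
\item If $\epsilon\notin\Phi(B)$, then the image of $B$ in $Q/\langle\epsilon\rangle$ has $d\le2r-2$. In particular, $d(B)\le2r-2$ if $\epsilon\notin B$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{dev} by induction on $r$. If $\epsilon\notin B$, then $B$ misses the involution of some $Q_i$, so $B\cap Q_i=1$. Thus $B$ embeds in the product of the other factors, and $d(B)\le2r-2$. If $\epsilon\in B\smallsetminus\Phi(B)$, then $B=\langle\epsilon\rangle\times B'$ for some $B'$, and we apply the previous case to $B'$.
\end{proof}

We turn to the prime $2$. Let $K(2^s)$ be the kernel of reduction modulo $2^s$ on $\SL_2(\bZ_2)$, and let
\[I=J(1,1)=\{\gamma\in\SL_2(\bZ_2):\gamma_{21}\text{ is even}\}.\]
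This is a Sylow pro-$2$ subgroup, and $[I:K(2)]=2$. By Lemma \ref{Local}(1), $I$ has two topological generators. Hence the surjective homomorphism
\[\psi:I\to\bF_2^2,\qquad\gamma\mapsto(\gamma_{12},\gamma_{21}/2)\bmod2,\]
has kernel $\Phi(I)$. By \eqref{trace}, an element $\gamma\in I$ has trace $\equiv0\bmod4$ if $\psi(\gamma)=(1,1)$, and trace $\equiv2\bmod4$ otherwise.

\begin{prop}\label{Squares}
Let $H\le I$ be an open subgroup.
\begin{enumerate}
\item $d(H)\le4$.
\item If $-1\notin H$, then $d(H)\le3$. If moreover $d(H)=3$, then every unipotent element of $\Phi(H)$ is the square of an element of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $H_0=H\cap K(2)$, and let $P$ and $P_0$ be the images of $H$ and $H_0$ in $I/\{\pm1\}$. Give $P$ the Haar measure of total mass $1$.

Suppose first that $H$ has no element of order $4$, that is, of trace zero. We claim that squaring is injective on $P$. Let $x,y\in H$ with $x^2=\pm y^2$. If $x^2$ is scalar, then $x,y\in\{\pm1\}$. Otherwise $x$ and $y$ lie in the centralizer of a nonscalar matrix, which is commutative. Then $(xy^{-1})^2=\pm1$, and so $x=\pm y$.

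In left-invariant frames, the differential of squaring at $x$ is $1+\Ad(x^{-1})$. If $x$ has eigenvalues $\lambda^{\pm1}$, its determinant is $2(1+\lambda^2)(1+\lambda^{-2})=2(\tr x)^2\ne0$. The $2$-adic change of variables formula \cite[\S7.4]{Igusa} gives, for compact open $W\subset P$,
\begin{equation}\label{volume}
\vol\{x^2:x\in W\}=\int_W|2(\tr x)^2|_2\,dx.
\end{equation}
The integrand is positive, and equals $1/8$ wherever $\tr x\equiv2\bmod4$, in particular on $P_0$. Since $[P:P_0]\le2$, the squares in $P$ have volume strictly greater than $1/16$. They lie in $\Phi(P)$, so $d(P)\le3$ and $d(H)\le4$.

If $H$ has an element of order $4$, then $-1\in\Phi(H)$. The argument above applies to $H_0$, so $d(H)=d(P)\le d(P_0)+1\le4$. This proves (1).

Now let $-1\notin H$. Then $H$ has no element of order $4$, and $H\cong P$, so $d(H)\le3$. Suppose that $d(H)=3$, so that $\vol\Phi(H)=1/8$. We use the fact that a closed subset of full measure in a compact open set is the whole set.

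If all traces in $H$ are $\equiv2\bmod4$, the squares have volume $1/8$ by \eqref{volume}. Thus every element of $\Phi(H)$ is a square.

Otherwise $(1,1)\in\psi(H)$. As $H\ne I$, we have $\psi(H)\ne\bF_2^2$, so $\psi$ takes the value $(1,1)$ on all of $H\smallsetminus H_0$. From $x^2=(\tr x)x-1$, the squares of these elements are $\equiv-1\bmod4$. The squares of elements of $H_0$ are $\equiv1\bmod4$. Hence $\Phi(H)\subset\pm K(4)$, and $\Phi(H)\cap K(4)$ has volume $1/16$. By \eqref{volume}, this last group is exactly the set of squares of elements of $H_0$. Finally, elements of $-K(4)$ have trace $\equiv-2\bmod16$ by \eqref{trace}, so every unipotent element of $\Phi(H)$ lies in $K(4)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{Level}]
Replacing an odd $N$ by $2N$, we may assume that $s\ge1$. Write
\[\ov\Gamma=K\times\prod_{p\nmid N}\SL_2(\bZ_p),\qquad K\le\prod_{p\mid N}\SL_2(\bZ_p).\]
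Then $-1\notin K$. The characters in $V=V(\Gamma)$ extend continuously to $\ov\Gamma$, and kill its parabolic elements by Lemma \ref{Approx}. By \eqref{gen}, they kill $\ov{\Gamma(N)}$. We regard them as characters of $K$. Let $\epsilon$ be the element which is $1$ at the prime $2$ and $-1$ at the odd primes dividing $N$.

Suppose that $\epsilon\in K$ and $\chi(\epsilon)=-1$ for some $\chi\in V$. Replace $\Gamma$ by $\Gamma_\nu$, where $\nu=\omega\otimes L_\chi$. This preserves $\pm\Gamma$, the number $\delta(\Gamma)$, the regular cusps, and the inclusion $\Gamma(N)\subset\Gamma$. The new group $K$ contains $-\epsilon$, so it does not contain $\epsilon$. We may therefore assume that either $\epsilon\notin K$, or $\epsilon\in K$ and $V$ kills $\epsilon$.

Let $S$ be a Sylow pro-$2$ subgroup of $K$. It contains $K(2^s)$, and restriction to $S$ is injective on $V$. If $\Gamma$ has a regular cusp, fix a generator $\gamma$ of its stabilizer. Its $2$-component $\gamma_2$ lies in $K$, and we choose $S$ to contain $\gamma_2$. After conjugating in $\SL_2(\bZ)$, we have $S\le I\times Q$, with $Q$ as in Lemma \ref{Quat}. In these coordinates $(-1,\epsilon)\notin S$, and $V$ kills every element of $S$ of the form $(u,1)$ or $(-u,\epsilon)$ with $u$ unipotent.

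\medskip
\noindent(Case 1) \emph{$\epsilon\notin K$.} Let $A=S\cap Q$, and let $H$ and $B$ be the projections of $S$ to $I$ and $Q$. By Lemma \ref{Quat}, $d(A)\le2r-2$. By Proposition \ref{Squares},
\[\dim V\le d(A)+d(H)\le2r+2,\]
which suffices if $s\ge3$.

Let $s\le2$, and use a prime to denote quotients by $K(2^s)$. The characters in $V$ factor through $S'$. If $s=2$ and $d(H')\le2$, then $\dim V\le d(A)+2\le2r$. In the remaining cases $H'$ is elementary abelian. Indeed, for $s=1$ it has order at most $2$. For $s=2$, the group $I'$ has order $16$ and two generators, so $d(H')\ge3$ forces $H'\cong\bF_2^3$.

As $B/A$ is a quotient of $H'$, we get $\Phi(B)\subset A$, and so $\epsilon\notin\Phi(B)$. Put $E=S'\cap(I'\times\langle\epsilon\rangle)$. Then $S'/E$ is the image of $B$ in $Q/\langle\epsilon\rangle$, and Lemma \ref{Quat} gives
\[\dim V\le\dim V|_E+2r-2.\]
Since $\epsilon\notin S$, the group $E$ embeds in $H'$.

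If $s=1$, a nontrivial element of $E$ is represented by $(T,1)$ or $(-T,\epsilon)$. Hence $V|_E=0$, as required.

If $s=2$, we need $\dim V|_E\le2$, which is clear unless $E$ maps onto $H'$. Being of index $2$ in $I'$, the group $H'$ contains the squares $-1$ and $T^2$. If $E$ maps onto $H'$, it therefore contains $(-1,1)$, and one of $(T^2,1)$, $(T^2,\epsilon)$. So it contains $(T^2,1)$ or $(-T^2,\epsilon)$. This is a nontrivial element killed by $V$, and again $\dim V|_E\le2$.

\medskip
\noindent(Case 2) \emph{$\epsilon\in K$, and $V$ kills $\epsilon$.} This includes the case $r=0$. Being central, $\epsilon$ lies in $S$. This time let $H=S\cap I$. Then $-1\notin H$, so $s\ge2$. By Lemma \ref{Quat},
\[\dim V\le\dim V|_H+2r.\]
If $u$ is unipotent and $-u\in H$, then $(-u,1)=(-u,\epsilon)\epsilon$ is killed by $V$. Thus $V$ kills all parabolic elements of $H$. In other words, $V|_H\subset V(\Gamma_H)$, where $\Gamma_H=H\cap\SL_2(\bZ)$. This is a torsion-free group containing $\Gamma(2^s)$.

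If $s=2$, then $X(\Gamma_H)$ is covered by $X(4)$ and has genus zero, so $V|_H=0$. For any $s$, Proposition \ref{Squares} gives $\dim V|_H\le3$. It remains to show that equality forces $s\ge5$ and the absence of regular cusps. Assume equality. Then $d(H)=3$ and all unipotent elements of $H$ lie in $\Phi(H)$, so they are all squares in $H$. Note that, for $w\ne0$, the only square roots of $\sigma T^w\sigma^{-1}$ in $\SL_2(\bQ_2)$ are $\pm\sigma T^{w/2}\sigma^{-1}$.

Suppose that $s\le4$. Then $H$ contains every $\SL_2(\bZ)$-conjugate of $T^{16}$, so $\pm\Gamma_H$ contains every conjugate of $T^8$. By \eqref{gen}, $\Gamma_H^u\supset\Gamma(8)$. Since $\delta(\Gamma_H)\ge3$, the curve $X(\Gamma_H)$ has genus at least $2$, and $X(\Gamma_H^u)$ is an unramified cover of it of degree at least $8$. Thus $X(\Gamma_H^u)$ has genus at least $9$. This is impossible, as it is covered by $X(8)$, which has genus $5$.

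Suppose that there is a regular cusp, and write $\gamma=\sigma T^w\sigma^{-1}$ with $\sigma\in\SL_2(\bZ)$. Then $\gamma_2=x^2$ for some $x\in H$. Hence $w$ is even, and $x$ is the $2$-component of $\pm\eta$, where $\eta=\sigma T^{w/2}\sigma^{-1}\in\SL_2(\bZ)$. The odd components of $\eta$ lie in the closure of $\langle\gamma\rangle$, and therefore in $K$. Multiplying $x$ by them, and by $\epsilon$ if the sign is negative, we find that $\eta$ or $-\eta$ lies in $K\cap\SL_2(\bZ)=\Gamma$. This contradicts the choice of $\gamma$ as a generator of the stabilizer.
\end{proof}

To show that the bounds are attained, we need two groups of $2$-power level.

\begin{exam}[When every theta characteristic is congruence]\label{Eight}
Write an element of $\Gamma(4,2)$ as $\sm{1+4x}{2y}{4z}{*}$. By \eqref{trace}, its trace is $\equiv2\bmod8$, so $\Gamma(4,2)$ is torsion-free with regular cusps. Taking $(x,y,z)\bmod2$ defines a surjective homomorphism $\Gamma(4,2)\to\bF_2^3$, trivial on $\Gamma(8)$. Let
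\[\Gamma_8=\{\gamma\in\Gamma(4,2):y\equiv z\bmod2\}.\]
A unipotent element satisfies $yz=-2x^2$. If it lies in $\Gamma_8$, then $y$ and $z$ are even, and hence so is $x$. Therefore $(-1)^x$ and $(-1)^y$ are independent elements of $V(\Gamma_8)$, and $\delta(\Gamma_8)\ge2$.

We have $\mu=24$, and the cusp widths divide $8$, so $n\ge3$. The formula $12(g-1)=\mu-6n$ gives $g\le1$. As $\delta\le2g$, the curve $X(\Gamma_8)$ has genus one, and all four of its theta characteristics are congruence.
\end{exam}

\begin{exam}[The extra factor at level $32$]\label{ThirtyTwo}
Put $i=\sm0{-1}10$, $j=\sm100{-1}$ and $\cO=\bZ_2[i]$. Then $2M_2(\bZ_2)\subset\cO\oplus\cO j\subset M_2(\bZ_2)$, and
\[\det(\alpha+\beta j)=\alpha\bar\alpha-\beta\bar\beta,\qquad
(\alpha+\beta j)(\alpha'+\beta'j)=(\alpha\alpha'+\beta\bar\beta')+(\alpha\beta'+\beta\bar\alpha')j.\]
Let $C\le(\cO/16)^\times$ be generated by $4+i$ and $9$. Explicitly,
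\[C=\{1,\ 9,\ -1+8i,\ 7+8i,\ 4\pm i,\ 4\pm9i\}.\]
Define
\[H=\{\alpha+\beta j\in\SL_2(\bZ_2):\alpha\in\cO,\ \beta\in4\cO,\ (\alpha\bmod16)\in C\}.\]
This is a group containing $K(32)$. It does not contain $-1$, and its traces are even, so it is torsion-free. As $\bar\alpha\equiv\alpha\bmod2$, the map
\[H\to(\cO/2)^\times\times\cO/2\cong\bF_2^3,\qquad\alpha+\beta j\mapsto\Big(\alpha,\frac{\beta}{4\alpha}\Big)\bmod2,\]
is a homomorphism. It is surjective, because $H$ contains $(4+i)+4j$ and, for every $\beta\in4\cO$, the element $\sqrt{1+\beta\bar\beta}+\beta j$, with the square root taken in $1+8\bZ_2$.

A parabolic element of $H$ has $\alpha=\pm1+yi$ and $\beta\bar\beta=y^2$. The list of elements of $C$ shows that $8\mid y$, and hence $\beta\in8\cO$. So the homomorphism kills all parabolic elements. Therefore $\Gamma_{32}=H\cap\SL_2(\bZ)$ satisfies $\delta(\Gamma_{32})\ge3$.
\end{exam}

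\begin{proof}[End of the proof of Theorem \ref{Level}]
For an odd prime $p$, let $\Gamma_Q(p)\le\SL_2(\bZ)$ be the preimage of a quaternion subgroup of order $8$ of $\SL_2(\bF_p)$. Its parabolic elements reduce to $\pm1$, so they are killed by the four quadratic characters of the quaternion group. If $\Gamma'$ has level prime to $p$, the Chinese remainder theorem gives
\[\delta(\Gamma'\cap\Gamma_Q(p))\ge\delta(\Gamma')+2.\]
For the four lines of the theorem, start respectively with $\Gamma(p_1)$ for an odd prime $p_1\mid N$, with $\Gamma(4)$, with $\Gamma_8$, and with $\Gamma_{32}$. Intersect with $\Gamma_Q(p)$ for each remaining odd prime $p\mid N$. The resulting groups have $\delta\ge2r-2$, $2r$, $2r+2$ and $2r+3$. All four starting groups are torsion-free, and the first three have regular cusps. These properties pass to subgroups. The fourth resulting group has no regular cusp, by the upper bound.
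\end{proof}

\section{Congruence theta characteristics and the genus}

In this section $\Gamma$ is torsion-free, so that
\begin{equation}\label{genus}
\mu=12(g-1)+6n.
\end{equation}
We write $\delta=\delta(\Gamma)$ and $G=G(\Gamma)$. Recall that $\delta\le2g$, and that $2^\delta$ divides $\#G$.

\begin{thm}\label{Genus}\hfill
\begin{enumerate}
\item $\delta\le g+1$.
\item As $\Gamma$ ranges over the torsion-free congruence subgroups,
\[\limsup_{g\to\infty}\frac{\delta\,\log\log g}{\log g}=1.\]
\end{enumerate}
\end{thm}

Conjugation by $\GL_2^+(\bQ)$ preserves the congruence topology and the covolume, so it does not change $g,n,\mu,G,N_1$ or $N_2$. By Theorem \ref{Structure}(3), we may assume that $\Gamma(N_1)\subset\pm\Gamma$. Let $h$ be the least common multiple of the cusp widths. Then $h\mid N_1$, and \eqref{gen} gives
\[\Gamma(h)\subset\Gamma^u,\qquad\Gamma(2h)\subset\Gamma.\]
By a theorem of Larcher \cite{Larcher1}, $h$ is itself the width of a cusp. The widths add up to $\mu$, so $h\le\mu$, with equality if and only if $n=1$.

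\begin{lem}\label{Cusps}
If $\delta\ge4$, then $\mu\le24(g-1)$.
\end{lem}
\begin{proof}
The cover $X(\Gamma^u)\to X(\Gamma)$ is unramified, so the ratio $n/\mu$ is the same for $\Gamma$ as for $\Gamma(N_1,N_2)$. By the definition of $\Gamma^u$, every unipotent element of $\pm\Gamma(N_1,N_2)$ lies in $\Gamma(N_1,N_2)$. The cusp $x/y$ of this group therefore has width $N_2L/\gcd(L,y)$, where $L=N_1/N_2$. The ratio $n/\mu$ is the average of the reciprocal width over the primitive vectors $(x,y)$ modulo $L$. Hence
\begin{equation}\label{ratio}
\frac n\mu=\frac{\kappa(L)}{N_2},\qquad\text{where}\quad
\kappa(L)=\frac{\sum_{a\mid L}\varphi(a)\varphi(L/a)}{L^2\prod_{p\mid L}(1-p^{-2})}=\prod_{p^e\|L}\frac{2p+(e-1)(p-1)}{p^e(p+1)}.
\end{equation}
The quantity $\kappa(N_1/N_2)/N_2$ does not increase when $N_1$ or $N_2$ is replaced by a multiple.

By \eqref{genus}, we must show that $n/\mu\le1/12$. Suppose not. Theorem \ref{Level} gives $t(2h)\ge4$. So $h$, and with it $N_1$, is divisible by $4p$ for an odd prime $p$, or by three distinct primes. We have
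\[\kappa(p)=\tfrac2{p+1},\quad\kappa(4)=\tfrac5{12},\quad\kappa(8)=\tfrac14,\quad\kappa(16)=\tfrac7{48},\quad\kappa(9)=\tfrac29,\]
and $\kappa(p^e)<1/10$ for all other prime powers with $e\ge2$. The inequality $\kappa(N_1/N_2)/N_2>1/12$ then leaves only the following pairs.
\[\begin{array}{c|cccccc}
N_1&12&20&24&28&30&36\\\hline
N_2&1,2,3,4,6&1,2&1,2&1&1&1
\end{array}\]
For each of them,
\[\#G\cdot\mu=\tfrac12N_1^2N_2\prod_{p\mid N_1}(1-p^{-2})\le432.\]
On the other hand, $\#G\ge16$, and $\mu$ is a multiple of $6$ with $\mu>24(g-1)\ge24$. Thus $\#G\cdot\mu\ge480$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Genus}]
(1) Suppose that $\delta\ge g+2$. Then $g\ge2$ and $\delta\ge4$, so Lemma \ref{Cusps} gives
\[h\le\mu\le24(g-1)\le24(\delta-3).\]
We apply Theorem \ref{Level} with $N=2h$. If $\delta=2k$, then $t(2h)\ge2^k$, which forces $h\ge12\cdot5^{k-2}$. If $\delta=2k+1$, then either $t(2h)\ge2^{k+1}$, or $16\mid h$ and $t(2h)\ge2^k$. Either way $h\ge48\cdot5^{k-2}$. These inequalities exclude $\delta\ge7$, and three cases remain.

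\medskip
\noindent(Case 1) \emph{$\delta=4$.} Then $g=2$ and $h\in\{12,20,24\}$. By \eqref{genus}, $(\mu,n)$ is $(18,1)$ or $(24,2)$. The first would give $h=18$, so $\mu=24$ and $h\in\{12,20\}$. As $\Gamma(h)\subset\Gamma^u$, the order of $G$ divides $\#\SL_2(\bZ/h\bZ)/48$, which is $24$ or $120$. Neither is divisible by $16$.

\medskip
\noindent(Case 2) \emph{$\delta=5$.} Then $h=\mu=48$, so $n=1$. This contradicts \eqref{genus} modulo $12$.

\medskip
\noindent(Case 3) \emph{$\delta=6$.} Then $g\le4$, $h\le72$ and $t(2h)\ge8$, so $h=60$. By \eqref{ratio}, $n/\mu\le\kappa(60)=5/72$. Now \eqref{genus} gives $\mu\le36+5\mu/12$, so $\mu\le61$. Hence $\mu=h=60$ and $n=1$, which again contradicts \eqref{genus} modulo $12$.

\medskip
(2) Let $F_p$ be the projection to $\SL_2(\bZ_p)$ of $\ov\Gamma\cap\prod_{\ell\le p}\SL_2(\bZ_\ell)$, and let $m_p$ be its index. Then $2\mu=\prod_pm_p$, and $\delta\le\sum_pd(F_p)$ by \eqref{dev}. Passing to Sylow subgroups, we have $d(F_2)\le4$ by Proposition \ref{Squares}, and $d(F_p)\le2$ for odd $p$.

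We claim that $m_p\ge(p/2)^{d(F_p)}$ for odd $p$. The quadratic characters of $F_p$ factor through its image in $\SL_2(\bF_p)$. By Dickson's classification \cite[II.8.27]{Huppert}, a proper subgroup of $\SL_2(\bF_p)$ either lies in a Borel subgroup, or has order prime to $p$. In the latter case its projective image is cyclic, dihedral of order at most $p+1$, or one of $A_4,S_4,A_5$. If $d(F_p)\ge1$, the image is proper, so $m_p\ge p$. If $d(F_p)=2$, its Sylow $2$-subgroup is generalized quaternion. Then it does not lie in a Borel subgroup, and its quadratic characters kill $-1$. So the projective image is dihedral, and $m_p\ge p(p-1)/2$. This proves the claim.

List the odd primes in increasing order, repeating $p$ exactly $d(F_p)$ times. The list has at least $\delta-4$ terms, and its $k$-th term is at least $k$. If $\delta\ge4$, Lemma \ref{Cusps} therefore gives
\[48g\ge2\mu\ge(\delta-4)!/2^{\delta-4}.\]
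By Stirling's formula, $\delta\le(1+o(1))\log g/\log\log g$.

For the reverse inequality, let $p\ge5$, and choose the sign for which $4\mid p\pm1$. Let $D_p\le\SL_2(\bF_p)$ be the normalizer of a torus of order $p\pm1$. It is dicyclic of order $2(p\pm1)$, and has four quadratic characters, all trivial on $-1$. Let $\Gamma$ consist of the elements of $\Gamma(3)$ whose reduction lies in $D_p$ for all $5\le p\le x$. It is torsion-free with regular cusps, and its parabolic elements are trivial modulo these primes. Thus $\delta\ge2\pi(x)-4$. By \eqref{genus}, Lemma \ref{Cusps} and the prime number theorem,
\[\log g\sim\log\mu\sim\sum_{p\le x}2\log p\sim2x.\]
Hence $\delta\ge(1+o(1))\log g/\log\log g$ along this family.
\end{proof}

\end{document}
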